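\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
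\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\rec}{\operatorname{rec}}

\begin{document}

\title[Powers of CM elliptic curves]{Powers of CM elliptic curves with a prescribed field of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every number field $F$ and every odd integer $g$, we determine, in terms of their class groups, the imaginary quadratic fields $K$ such that some abelian variety over $F$ is geometrically isogenous to the $g$th power of an elliptic curve with complex multiplication by $K$. For arbitrary $g$ we give a necessary condition which becomes sufficient after $g$ is multiplied by an absolute constant.
\end{abstract}

\subjclass{Primary: 11G15, Secondary: 11G10, 11R29, 14K22.}

\maketitle

\section{Introduction}

Let $F$ be a number field, let $K$ be an imaginary quadratic field of discriminant $\Delta_K$, and let $E/\Qbar$ be an elliptic curve with complex multiplication by $\OK$. An abelian variety $A/F$ of dimension $g$ has geometric endomorphism algebra $M_g(K)$ precisely when $A_{\Qbar}$ is isogenous to $E^g$. A conjecture attributed to Coleman (see \cite{bfgr}) predicts that only finitely many geometric endomorphism algebras occur once $g$ and $[F:\Q]$ are fixed, and Orr and Skorobogatov \cite{os} have proved it for abelian varieties of CM type. Listing the algebras $M_g(K)$ that do occur amounts to describing the sets
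$$\cD(F,K)=\{g\geq 1 : \text{there is an abelian variety } A/F \text{ with } A_{\Qbar}\sim E^g\}.$$
Such a set is closed under addition, and Weil restriction shows that it contains $[F(j(E)):F]$.

Let $H$ be the Hilbert class field of $K$. We regard $S=\Gal(FH/FK)$ as a subgroup of the class group $\Cl(K)$, and we write $n=|S|$. Fit\'e and Guitart \cite[\S 2]{fg18} showed that $S$ is killed by every $g\in\cD(F,K)$, and they bounded its rank. For $F=\Q$ they deduced that an odd prime $g$ occurs exactly when the class number is $1$ or $g$. They settled the case $g=2$ in \cite{fg20}, using Nakamura's classification of CM $\Q$-curves \cite{nakamura}. Yang \cite{yang} proved that the class number is the least dimension of an abelian variety over $K$ that has complex multiplication defined over $K$. These results leave the composite values of $g$ undecided. For instance, they do not say whether an odd class number must divide $g$.

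Write a finite abelian group $S$ as $\bigoplus_i\Z/n_i\Z$ with $n_{i+1}\mid n_i$. For $m\geq 1$, put
$$N_m(S)=\prod_{i\geq 1}\gcd(m,n_{2i}),\qquad
\delta_F(m)=\begin{cases}[K(\mu_m):K] & \text{if } K\subseteq F,\\ [\Q(\mu_m):\Q] & \text{if } K\not\subseteq F.\end{cases}$$
Our results are as follows.
\begin{enumerate}
\item We solve the problem for all odd $g$ and all $F$ (Theorem \ref{thm-odd}). If no elliptic curve with CM by $\OK$ has a $j$-invariant of odd degree over $F$, then $\cD(F,K)$ consists of even numbers. Otherwise, $\cD(F,K)$ is exactly the set of finite sums of the integers
\begin{equation}\label{eq-dm}
d_m=\delta_F(m)\cdot\frac{n}{N_m(S)},\qquad m\mid n.
\end{equation}
In particular, this determines all of $\cD(\Q,K)$ when the class number is odd.
\item We deduce that if $g\in\cD(F,K)$ is odd, then some curve isogenous to $E$ is defined over an extension of $F$ of degree at most $g$. The degree divides $g$ when $A$ is simple over $F$ (Corollary \ref{cor-simple}).
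\item For arbitrary $F$ and $K$, we define an explicit semigroup $\Sigma$ by a similar formula, and we prove that $32\Sigma\subseteq\cD(F,K)\subseteq\Sigma$. If $K\subseteq F$ and $\gcd(2n,\Delta_K)=1$, then $\cD(F,K)=\Sigma$ (Theorem \ref{thm-general}).
\end{enumerate}
Thus, for even $g$, our answer is in general exact only up to a bounded power of $2$ (see Remark \ref{rem-even}). The following examples show how the results are applied.

\begin{example}
Let $K=\Q(\sqrt{-4027})$, whose class group is $(\Z/3\Z)^2$, and let $F=\Q$. Then $d_1=9$, $d_3=6$ and $d_9=18$, so
$$\cD(\Q,K)=\{6,9,12,15,18,\ldots\}.$$
Hence $E^6$ descends to $\Q$ up to isogeny, although $j(E)$ has degree $9$.
\end{example}

\begin{example}
Let $F=\Q$, and let $h$ be the class number of $K$. Table \ref{tab-odd} gives the following lists.
\begin{itemize}
\item If $g\leq 13$ is odd, then $M_g(K)$ occurs if and only if $h\mid g$.
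\item The algebra $M_{15}(K)$ occurs if and only if $h\mid 15$ or $\Cl(K)\cong(\Z/3\Z)^2$.
\item The algebra $M_{45}(K)$ occurs if and only if $h\mid 45$ or $\Cl(K)$ is non-cyclic of order $25$ or $27$.
\end{itemize}
\end{example}

\begin{example}
Let $K=\Q(\sqrt{-1155})$, whose class group is $(\Z/2\Z)^3$. By Theorem \ref{thm-general}, the set $\cD(K,K)$ consists of the positive multiples of $4$. The set $\cD(\Q,K)$ is contained in it and contains the multiples of $8$. We do not decide whether it contains $4$.
\end{example}

\subsection{Structure of the article}
Section \ref{sec-prelim} collects the results we quote from the literature, and translates the problem into one about representations of an extension of $\Gal(\Qbar/F)$ by $K^\times$. Section \ref{sec-odd} treats $j$-invariants of odd degree. The necessary condition rests on a dichotomy: each part of $S$ contributes either radicals to the field of traces of a representation, or self-twists of that representation. For the converse, we twist powers of $E$ by representations of Heisenberg type. Section \ref{sec-general} adds the analysis at the prime $2$, and Section \ref{sec-tables} records the answer over $\Q$ for odd $g<100$.

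\section{Preliminaries}\label{sec-prelim}

Algebraic extensions of $\Q$ are taken inside $\Qbar$, and $G_F=\Gal(\Qbar/F)$. If $K$ has class number one, then $\cD(F,K)$ contains every $g$ and our results are trivial. We therefore assume that the class number is greater than one, so that $\OK^\times=\{\pm1\}$.

Let $\mathbb A_{K,f}^\times$ be the group of finite ideles, and let $\rec\colon\mathbb A_{K,f}^\times\to\Gal(K^{\mathrm{ab}}/K)$ be the map $s\mapsto[s^{-1},K]$. It is surjective with kernel $K^\times$, and we use it to identify $\Cl(K)$ with $\Gal(H/K)$. For an algebraic extension $F/\Q$, we write $S_F$ for the image of $G_{FK}$ in $\Cl(K)$. When $F$ is a fixed number field, $S=S_F$ and $n=|S|$. The class group permutes simply transitively the $j$-invariants of the curves with CM by $\OK$, so each of them has degree $n$ or $2n$ over $F$.

Let $I_K$ be the group of fractional ideals of $K$, and let $I(S')\subseteq I_K$ be the inverse image of a subgroup $S'\subseteq\Cl(K)$. By genus theory, every class killed by $2$ contains a product of distinct ramified primes. For odd $q>0$ we put $q^*=(-1)^{(q-1)/2}q$.

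\begin{lemma}\label{lem-N}
Let $S$ be a finite abelian group. If $B$ is killed by $m$ and $B\times B$ is isomorphic to a subquotient of $S$, then $|B|$ divides $N_m(S)$. Moreover, $S$ has a subgroup $B\times B$ with $B$ killed by $m$ and $|B|=N_m(S)$.
\end{lemma}

\begin{proof}
The invariant factors of a subquotient divide the corresponding ones of $S$. If those of $B$ are $b_1,b_2,\ldots$, then those of $B\times B$ are $b_1,b_1,b_2,b_2,\ldots$, so $b_i$ divides $\gcd(m,n_{2i})$. For the second claim, take $b_i=\gcd(m,n_{2i})$.
\end{proof}

\subsection{Results from the literature}

A quasi-isogeny is an isomorphism in the category of abelian varieties up to isogeny. The action of $K$ on a CM elliptic curve is normalized by its action on the tangent space, so it commutes with all quasi-isogenies. Let $T(E)=\varprojlim E[N]$, which is free of rank one over $\OK\otimes\widehat{\Z}$. We use the main theorem of complex multiplication in the following form.

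\begin{theorem}[\cite{silverman}, Theorem II.8.2]\label{thm-cm}
Let $\sigma\in G_K$, and let $s\in\mathbb A_{K,f}^\times$ satisfy $\rec(s)=\sigma|_{K^{\mathrm{ab}}}$. Then there is a quasi-isogeny $\phi\colon{}^\sigma E\to E$ such that $\phi(\sigma x)=sx$ for all $x\in T(E)\otimes\Q$.
\end{theorem}

\begin{theorem}[\cite{ribet}, Theorem 8.2]\label{thm-ribet}
Let $M/F$ be a finite Galois extension and let $B/M$ be an abelian variety. Suppose that there are quasi-isogenies $u_\sigma\colon{}^\sigma B\to B$ over $M$, for $\sigma\in\Gal(M/F)$, with $u_{\sigma\tau}=u_\sigma\circ{}^\sigma u_\tau$. Then $B$ is isogenous over $M$ to an abelian variety defined over $F$.
\end{theorem}

The next statement combines Poitou--Tate duality with the Grunwald--Wang theorem.

\begin{theorem}[\cite{nsw}, (8.6.7) and (9.1.11)]\label{thm-gw}
Let $F$ be a number field, let $w\geq 1$, and let $2^a$ be the largest power of $2$ dividing $w$. If $F(\mu_{2^a})/F$ is cyclic, or is totally ramified at some prime, then the map $H^2(F,\Z/w\Z)\to\prod_vH^2(F_v,\Z/w\Z)$ is injective.
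\end{theorem}

We will also use local duality \cite[(7.2.6)]{nsw}, the description of the local invariants of a symbol algebra by Hilbert symbols \cite[Ch.~XIV]{serre}, and the fact that the index of a central simple algebra over a number field is the least common multiple of the orders of its local invariants.

\subsection{Twists of $E^g$}\label{sec-twists}

The group below is the extension defined by the usual cohomology class of a curve isogenous to its conjugates (compare \cite{ribet} and \cite{fg18}). Let $\Gamma$ be the set of pairs $\gamma=(\sigma,\phi)$, where $\sigma\in G_\Q$ and $\phi\colon{}^\sigma E\to E$ is a quasi-isogeny, with the product $(\sigma,\phi)(\tau,\psi)=(\sigma\tau,\phi\circ{}^\sigma\psi)$. There is an exact sequence
$$1\to K^\times\to\Gamma\to G_\Q\to 1,$$
and $\gamma\alpha\gamma^{-1}=\sigma(\alpha)$ for $\alpha\in K^\times$. A model of $E$ over a number field $M$ gives a section $\sigma\mapsto(\sigma,\mathrm{id})$ on $G_M$, and we topologize $\Gamma$ so that this section is an open embedding. We write $\Gamma_F$ for the inverse image of $G_F$.

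The group $\Gamma$ acts semilinearly on $T(E)\otimes\Q$ by $\gamma x=\phi(\sigma x)$. Define $\iota(\gamma)\in I_K$ by $\gamma T(E)=\iota(\gamma)T(E)$. Then $\iota(\alpha)=(\alpha)$ for $\alpha\in K^\times$, and
\begin{equation}\label{eq-iota}
\Gamma\to I_K\rtimes\Gal(K/\Q),\qquad\gamma\mapsto(\iota(\gamma),\sigma|_K),
\end{equation}
is a homomorphism with open kernel. By Theorem \ref{thm-cm}, there is an isomorphism of topological groups
\begin{equation}\label{eq-idelic}
\Gamma_K\cong\{(\sigma,s)\in G_K\times\mathbb A_{K,f}^\times:\rec(s)=\sigma|_{K^{\mathrm{ab}}}\},
\end{equation}
under which $\iota(\gamma)$ is the ideal of $s$. In particular, the class of $\iota(\gamma)$ is $\sigma|_H$ for $\gamma\in\Gamma_K$, and $\iota(\Gamma_{FK})=I(S_F)$.

By a \emph{$\Gamma_F$-space} we mean a finite-dimensional $K$-vector space with a $\Q$-linear action of $\Gamma_F$ that has open kernel, and in which $K^\times$ acts by scalar multiplication. The action of $\Gamma_{FK}$ is then $K$-linear, and the remaining elements act semilinearly. The image of $\Gamma_F$ is finite modulo $K^\times$, so averaging shows that every $\Gamma_F$-space is semisimple.

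\begin{proposition}\label{prop-dictionary}
Let $F$ be a number field. Then $g\in\cD(F,K)$ if and only if there is a $\Gamma_F$-space of dimension $g$ over $K$. An abelian variety that is simple over $F$ gives a simple $\Gamma_F$-space.
\end{proposition}

\begin{proof}
Given $A$, let $V=\Hom(A_{\Qbar},E)\otimes\Q$, with the action $(\sigma,\phi)f=\phi\circ{}^\sigma f$. This is a $\Gamma_F$-space of dimension $g$. The algebra $\End(A_{\Qbar})\otimes\Q$ is opposite to $\End_K(V)$, and its Galois invariants correspond to $\End_{\Gamma_F}(V)$. Hence $V$ is simple if $A$ is simple over $F$.

Conversely, suppose that $\gamma=(\sigma,\phi)$ acts on $K^g$ by $v\mapsto R(\gamma)\sigma(v)$. Then $R(\gamma\gamma')=R(\gamma)\sigma(R(\gamma'))$, and $R(\alpha)=\alpha$ for $\alpha\in K^\times$. The quasi-isogeny
$$u_\sigma={}^tR(\gamma)^{-1}\circ(\phi,\ldots,\phi)\colon{}^\sigma E^g\to E^g$$
depends only on $\sigma$, and $u_{\sigma\tau}=u_\sigma\circ{}^\sigma u_\tau$. It is the identity for $\sigma$ in an open subgroup. Thus Theorem \ref{thm-ribet} applies over a sufficiently large Galois extension of $F$.
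\end{proof}

All curves with CM by $K$ are isogenous over $\Qbar$. Base change followed by Weil restriction therefore shows that, for any number fields $F$ and $F'$,
\begin{equation}\label{eq-weil}
g\in\cD(F',K)\quad\Longrightarrow\quad[FF':F]\cdot g\in\cD(F,K).
\end{equation}

\section{The case of a $j$-invariant of odd degree}\label{sec-odd}

Our goal in this section is to prove formula \eqref{eq-dm}. Several lemmas are stated without any parity assumption, because they are used again in Section \ref{sec-general}.

\subsection{The necessary condition}

We call $\lambda\in\Qbar^\times$ a \emph{radical generator} of $\fa\in I_K$ if, for some $r\geq 1$, the power $\lambda^r$ lies in $K$ and generates $\fa^r$. The radical generators form a group, on which $\lambda\mapsto\fa$ is a well-defined homomorphism.

\begin{lemma}\label{lem-eigen}
Let $F/\Q$ be algebraic and let $V$ be a $\Gamma_F$-space. There is an integer $r\geq 1$ such that, for each $\gamma\in\Gamma_{FK}$, the element $\gamma^r$ acts on $V$ as a scalar in $K^\times$ that generates $\iota(\gamma)^r$. If $G_F$ is a pro-$2$ group, then $r$ can be taken to be a power of $2$.
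\end{lemma}

\begin{proof}
Let $\Gamma'\subseteq\Gamma_{FK}$ be the open normal subgroup of elements that act trivially on $V$ and lie in the kernel of $\iota$. Take for $r$ the order of $\Gamma_{FK}/K^\times\Gamma'$, which is a finite quotient of $G_{FK}$.
\end{proof}

The first part of the next proof is the determinant argument of \cite{fg18}.

\begin{lemma}\label{lem-parity}
If $\cD(F,K)$ contains an odd number $g$, then some curve with CM by $\OK$ has a $j$-invariant of odd degree over $F$.
\end{lemma}

\begin{proof}
Let $V$ be a $\Gamma_F$-space of dimension $g$. By Lemma \ref{lem-eigen}, the determinant of $\gamma\in\Gamma_{FK}$ generates $\iota(\gamma)^g$. Hence $g$ kills $S$, and $n$ is odd. This proves the lemma if $K\subseteq F$.

Otherwise, choose $\gamma=(\sigma,\phi)\in\Gamma_F\smallsetminus\Gamma_{FK}$ and put $\fb=\iota(\gamma)$. Then $\iota(\gamma^2)=\fb\overline{\fb}$. Since $\gamma$ is semilinear, $\det(\gamma^2)$ is the norm of an element of $K^\times$. It is therefore positive, and equal to $(\Nm\fb)^g$. As $g$ is odd, $\Nm\fb$ is itself the norm of an element. After multiplying $\gamma$ by an element of $K^\times$, we may assume that $\Nm\fb=1$, so that $\fb=\fc/\overline{\fc}$ for some $\fc\in I_K$. Then $\gamma$ preserves the lattice $\fc T(E)$. This lattice is the Tate module of a curve $E'$ with CM by $\OK$, and $\phi$ induces an isomorphism ${}^\sigma E'\cong E'$. Thus $\sigma$ fixes $j(E')$, and $[F(j(E')):F]=n$.
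\end{proof}

The following is a special case of Schinzel's theorem on abelian binomials \cite{schinzel}.

\begin{lemma}\label{lem-radical}
If $\fa$ has a radical generator $\lambda\in\Qab$, then $\fa^2$ is principal.
\end{lemma}

\begin{proof}
Let $\lambda^r\in K$, and put $z_\tau=\tau(\lambda)/\lambda\in\mu_r$ for $\tau\in\Gal(\Qab/K)$. Suppose that $\tau'$ acts on $\mu_r$ as the $t$th power. Comparing $z_{\tau\tau'}$ with $z_{\tau'\tau}$ gives $z_\tau^{t-1}=\tau(z_{\tau'})/z_{\tau'}$ for all $\tau$. Hence $\lambda^{t-1}/z_{\tau'}\in K$, and $\fa^{t-1}$ is principal. So is $\fa^r$. The greatest common divisor of $r$ and all these integers $t-1$ is $|\mu_r\cap K|$, which divides $2$.
\end{proof}

We now describe the dichotomy mentioned in the introduction. Let $F/\Q$ be algebraic, let $V$ be a $\Gamma_F$-space, and let $W$ be an irreducible constituent of $V\otimes_K\Qbar$ as a representation of $\Gamma_{FK}$. Fix a subgroup $C\subseteq S_F$ and put $\overline S=S_F/C$. We view characters of $\overline S$ as characters of $\Gamma_{FK}$, and we let
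$$X=\{\chi\in\Hom(\overline S,\Qbar^\times):W\otimes\chi\cong W\}.$$
For $\chi\in X$, choose $P_\chi\in\GL(W)$ such that $P_\chi W(\gamma)P_\chi^{-1}=\chi(\gamma)W(\gamma)$ for all $\gamma$. By Schur's lemma, $P_\chi$ is unique up to a scalar. Hence $P_\chi P_{\chi'}$ is proportional to $P_{\chi\chi'}$, and
$$P_\chi P_{\chi'}=\beta_W(\chi,\chi')P_{\chi'}P_\chi$$
for an alternating pairing $\beta_W$ on $X$, which depends only on the isomorphism class of $W$. The order $m$ of $\beta_W$ divides $|\overline S|$.

\begin{lemma}\label{lem-key}
With this notation, let $r$ be as in Lemma \ref{lem-eigen}.
\begin{enumerate}
\item The field $K(\tr W)$ generated by the traces of $W$ contains $\mu_m$.
\item Let $M\supseteq K(\mu_r)$ be a field with the following property: whenever an ideal $\fa\in I(S_F)$ has a radical generator $\lambda\in M$ with $\lambda^r\in K$, its class lies in $C$. Then
$$\frac{|\overline S|}{N_m(\overline S)}\quad\text{divides}\quad[M(\tr W):M]\cdot\dim W.$$
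\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\tau\in G_K$ acts as the $t$th power on the roots of unity of order dividing $|\overline S|$. Let ${}^\tau W$ be obtained by applying $\tau$ to the matrix entries of $W$. Then $\tau(P_\chi)$ intertwines ${}^\tau W$ with ${}^\tau W\otimes\chi^t$, so
\begin{equation}\label{eq-beta}
\beta_{{}^\tau W}(\chi,\chi')^{t^2}=\beta_W(\chi,\chi')^t.
\end{equation}
If $\tau$ fixes the traces, then ${}^\tau W\cong W$, and \eqref{eq-beta} gives $t\equiv 1\bmod m$. This proves (1).

For (2), let $T\subseteq\overline S$ be generated by the classes of the elements $\gamma$ with $\tr W(\gamma)\neq 0$. An irreducible representation is determined by its trace, so $X$ is the annihilator of $T$, and $|X|\cdot|T|=|\overline S|$.

For each such $\gamma$, choose an eigenvalue $\lambda_\gamma$ of $W(\gamma)$. By Lemma \ref{lem-eigen}, it is a radical generator of $\iota(\gamma)$ with $\lambda_\gamma^r\in K$, and $\tr W(\gamma)/\lambda_\gamma$ is a non-zero sum of $r$th roots of unity. Hence the group $\Lambda$ generated by the $\lambda_\gamma$ lies in $M(\tr W)$. The natural map $\Lambda\to\overline S$ has image $T$, and it is trivial on $\Lambda\cap M^\times$ by hypothesis. By Kummer theory, $[M(\Lambda):M]=[\Lambda:\Lambda\cap M^\times]$. It follows that $|T|$ divides $[M(\tr W):M]$.

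The quotient of $X$ by the radical of $\beta_W$ carries a perfect alternating pairing with values in $\mu_m$. It is thus of the form $B\times B$, with $B$ killed by $m$, and $X$ has an isotropic subgroup $Y$ of order $|X|/|B|$. The operators $P_\chi$ with $\chi\in Y$ commute, so they can be rescaled to form a representation of $Y$ on $W$. For $\chi\neq 1$ we have $\tr P_\chi=0$, because $W(\gamma)^{-1}P_\chi W(\gamma)=\chi(\gamma)P_\chi$. Therefore $W$ is a multiple of the regular representation of $Y$, and $|X|/|B|$ divides $\dim W$.

Altogether, $|\overline S|/|B|$ divides $[M(\tr W):M]\cdot\dim W$. By Lemma \ref{lem-N}, $|B|$ divides $N_m(\overline S)$, and (2) follows.
\end{proof}

From now on we write $S=S_2\times S_{\mathrm{odd}}$, where $S_2$ is the Sylow $2$-subgroup.

\begin{proposition}\label{prop-oddpart}
Let $F$ be a number field and let $V$ be a simple $\Gamma_F$-space of dimension $g$. Then there is an odd divisor $m$ of $n$ such that
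$$\delta_F(m)\cdot\frac{|S_{\mathrm{odd}}|}{N_m(S_{\mathrm{odd}})}\quad\text{divides}\quad g.$$
If $K\subseteq F$, then the $K$-algebra $\End_{\Gamma_F}(V)$ contains a copy of $K(\mu_m)$.
\end{proposition}

\begin{proof}
Choose $W$ as above, and let $m$ be the order of $\beta_W$ for $C=S_2$. By Lemma \ref{lem-radical}, we may take $M=\Qab$ in Lemma \ref{lem-key}(2).

Suppose first that $K\subseteq F$, and let $Z=K(\tr W)$. Since $V$ is simple, $V\otimes_K\Qbar$ is a multiple of the sum of the $[Z:K]$ conjugates of $W$, and the center of $\End_{\Gamma_F}(V)$ is isomorphic to $Z$. By Lemma \ref{lem-key}(1), we have $K(\mu_m)\subseteq Z$. Thus $g$ is divisible by
$$[Z:K]\cdot\dim W=[Z\cap\Qab:K]\cdot[Z\Qab:\Qab]\cdot\dim W,$$
where the first factor is divisible by $\delta_F(m)$. Now apply Lemma \ref{lem-key}(2).

Suppose next that $K\not\subseteq F$, and fix $c\in\Gamma_F\smallsetminus\Gamma_{FK}$. For $\tau\in G_\Q\smallsetminus G_K$, define ${}^\tau W(\gamma)=\tau(W(c^{-1}\gamma c))$. As $c^2\in\Gamma_{FK}$, this extends the action of $G_K$ on isomorphism classes to an action of $G_\Q$. The class of $V\otimes_K\Qbar$ is fixed, because $c$ is semilinear. Also $V=V'+cV'$ for a simple $\Gamma_{FK}$-space $V'$. Hence the constituents of $V\otimes_K\Qbar$ form one $G_\Q$-orbit and have equal multiplicities. If $Z$ is the fixed field of the stabilizer of $W$, then $g$ is divisible by
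$$[Z:\Q]\cdot\dim W=[Z\cap\Qab:\Q]\cdot[Z\Qab:\Qab]\cdot\dim W.$$
By \eqref{eq-iota}, conjugation by $c$ acts on $\overline S$ by inversion. Since $\beta_W(\chi^{-1},\chi'^{-1})=\beta_W(\chi,\chi')$, equation \eqref{eq-beta} holds for all $\tau\in G_\Q$, and so $\Q(\mu_m)\subseteq Z$. The field $ZK$ contains the traces of $W$, and we conclude again by Lemma \ref{lem-key}(2).
\end{proof}

\subsection{The construction over fields containing $K$}\label{sec-construction}

Let $m\geq 1$ and $L=K(\mu_m)$. Let $C$ be a subgroup of the group generated by the classes of the odd ramified primes dividing $m$. (The case $C=1$ suffices until Section \ref{sec-general}.) Let $S'\supseteq C$ be a subgroup of $\Cl(K)$ with
$$S'/C\cong\prod_i(\Z/b_i\Z)^2,$$
where the $b_i$ are prime powers dividing $m$, and put $N=\prod_i b_i$.

Let $U\subseteq L^\times$ be generated by $K^\times$, by $\mu_m$, and by the numbers $\sqrt{q^*}$, where $q$ runs over the odd divisors of $\gcd(m,\Delta_K)$ such that the ideal of norm $q$ has its class in $C$. The elements of $U$ are radical generators, and the ideals they generate are exactly those of $I(C)$.

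Choose ideals $\fa_i,\fa_i'$ representing a basis of the $i$th factor of $S'/C$. Choose generators $\lambda_i,\lambda_i'\in U$ of their $b_i$th powers, each of the form $\alpha\sqrt{q^*}$ with $\alpha\in K^\times$. When $b_i$ is odd, we take the classes of $\fa_i,\fa_i'$ to have order $b_i$, and we take $\lambda_i,\lambda_i'\in K^\times$. Let $\zeta_i$ be a primitive $b_i$th root of unity, and let $\cA$ be the tensor product over $L$ of the symbol algebras $\cA_i$ with generators $x_i,y_i$ and relations
\begin{equation}\label{eq-symbol}
x_i^{b_i}=\lambda_i,\qquad y_i^{b_i}=\lambda_i',\qquad x_iy_i=\zeta_iy_ix_i.
\end{equation}
Then $\cA$ is a central simple $L$-algebra of degree $N$. We write $s$ for its index.

\begin{lemma}\label{lem-oddsymbol}
The algebra $\cA_i$ splits at every place not dividing $b_i$. If $b_i$ is odd, then $\cA_i$ is split.
\end{lemma}

\begin{proof}
We omit the index $i$. The infinite places of $L$ are complex. At a finite place $v\nmid b$, the valuations of $\lambda$ and $\lambda'$ are divisible by $b$, so the Hilbert symbol $(\lambda,\lambda')_v\in\mu_b$ is trivial.

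Let $b$ be a power of an odd prime $p$, and let $v\mid p$. Since $p$ is totally ramified in $\Q(\mu_b)$, some $\tau\in\Gal(L/\Q)$ fixes $v$ and acts on $\mu_b$ by inversion. We have $\lambda\overline\lambda=(\Nm\fa)^b$, and similarly for $\lambda'$. Hence $\tau$ either fixes both $\lambda$ and $\lambda'$, or inverts both of them modulo $b$th powers. In either case,
$$(\lambda,\lambda')_v^{-1}=\tau\big((\lambda,\lambda')_v\big)=(\tau\lambda,\tau\lambda')_v=(\lambda,\lambda')_v.$$
As $b$ is odd, the symbol is trivial.
\end{proof}

Let $\Omega\subseteq\cA^\times$ be generated by $U$ and the elements $x_i,y_i$. Each element of $\Omega$ is uniquely of the form $u\prod_i x_i^{k_i}y_i^{l_i}$, with $u\in U$ and $0\leq k_i,l_i<b_i$. Sending $u$ to the ideal it generates, $x_i$ to $\fa_i$, and $y_i$ to $\fa_i'$ defines a surjective homomorphism $\iota_\Omega\colon\Omega\to I(S')$. Its kernel $\mu$ consists of roots of unity in $L$, so it is finite, cyclic and central.

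Let $F'=H^{S'}$, give $\Omega$ the discrete topology, and put
\begin{equation}\label{eq-extension}
\cE=\{(\gamma,\omega)\in\Gamma_{F'}\times\Omega:\iota(\gamma)=\iota_\Omega(\omega)\}/K^\times,
\end{equation}
where $K^\times$ is embedded diagonally. This is a profinite group, and a central extension of $G_{F'}$ by $\mu$. If $\cE$ has a continuous splitting, then the inverse image of that splitting in $\Gamma_{F'}\times\Omega$ is the graph of a continuous homomorphism $\Gamma_{F'}\to\Omega$ which is the identity on $K^\times$. The same holds over finite extensions of $F'$.

\begin{lemma}\label{lem-split}
The extension $\cE$ splits over $F'(\sqrt{-1})$. It splits over $F'$ if $8\nmid|\mu|$ or if $\Delta_K$ is odd.
\end{lemma}

\begin{proof}
We first show that $\cE$ splits locally. The infinite places of $F'$ are complex. Let $v$ be a finite place, lying over a prime $\mathfrak p$ of $K$, and let $\mathcal W_v\subseteq G_{F'}$ be its Weil group. Local class field theory gives a continuous homomorphism $f\colon\mathcal W_v\to K_{\mathfrak p}^\times\subseteq\mathbb A_{K,f}^\times$ that sends inertia to units and satisfies $\rec(f(\sigma))=\sigma|_{K^{\mathrm{ab}}}$. By \eqref{eq-idelic}, the map $\sigma\mapsto(\sigma,f(\sigma))$ is a homomorphism $\mathcal W_v\to\Gamma_{F'}$. Its composite with $\iota$ factors through the unramified quotient $\Z$ of $\mathcal W_v$, and hence lifts to $\Omega$. We obtain a continuous homomorphism $\mathcal W_v\to\cE$ over $G_{F'}$. Since $\cE$ is profinite, it extends to the decomposition group.

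Now apply Theorem \ref{thm-gw} with $w=|\mu|$. Adjoining $\mu_{2^a}$ gives a cyclic extension if $a\leq 2$ or if the base field contains $\sqrt{-1}$. If $\Delta_K$ is odd, then $2$ is unramified in $F'\subseteq H$, so $F'(\mu_{2^a})/F'$ is totally ramified at the primes above $2$.
\end{proof}

\begin{proposition}\label{prop-linear}
We have $t\cdot s\cdot[L:K]\cdot N\in\cD(H^{S'},K)$, where $t=1$ if $m$ or $\Delta_K$ is odd, and $t=2$ otherwise. If $m$ is odd, then $s=1$.
\end{proposition}

\begin{proof}
A simple $\cA$-module has dimension $s[L:K]N$ over $K$. By Lemma \ref{lem-split}, it is a $\Gamma_{F''}$-space, where $F''=F'$ if $t=1$ and $F''=F'(\sqrt{-1})$ otherwise. Here we use that, for odd $m$, the ramification index of $2$ in $L$ is at most $2$, so that $8\nmid|\mu|$. The first claim follows from Proposition \ref{prop-dictionary} and \eqref{eq-weil}, and the second from Lemma \ref{lem-oddsymbol}.
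\end{proof}

\subsection{The construction over fields not containing $K$}

We keep the notation of Section \ref{sec-construction}, with $m$ odd and $C=1$. Let $j=j(E)$, choose a model of $E$ over $\Q(j)$, and let $c$ generate $\Gal(H/\Q(j))$. The element $c$ has order $2$, is non-trivial on $K$, and acts on $\Cl(K)$ by inversion. Let $F_0\subseteq H$ be the fixed field of $S'\rtimes\langle c\rangle$. Then $F_0K=H^{S'}$ and $[\Q(j):F_0]=N^2$.

\begin{proposition}\label{prop-semilinear}
We have $[\Q(\mu_m):\Q]\cdot N\in\cD(F_0,K)$.
\end{proposition}

\begin{proof}
Define $\cA$ by the relations \eqref{eq-symbol} over the ring $K\otimes_\Q\Q(\mu_m)$ in place of $L$, with $\lambda_i,\lambda_i'$ in the first tensor factor and $\zeta_i$ in the second. This ring is a product of one or two copies of $L$, and $\cA$ splits over each of them by Lemma \ref{lem-oddsymbol}. There is a ring automorphism $\theta$ of $\cA$, of order $2$, that is complex conjugation on $K$, is the identity on $\Q(\mu_m)$, and satisfies
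$$\theta(x_i)=(\Nm\fa_i)\,x_i^{-1},\qquad\theta(y_i)=(\Nm\fa_i')\,y_i^{-1}.$$
Indeed, $\theta(x_i)^{b_i}=\overline{\lambda_i}$ and $\theta(y_i)^{b_i}=\overline{\lambda_i'}$, and $x_i^{-1}y_i^{-1}=\zeta_iy_i^{-1}x_i^{-1}$.

By Galois descent, $\cA=K\otimes_\Q\mathcal B$, where the fixed ring $\mathcal B$ of $\theta$ is central simple of degree $N$ over $\Q(\mu_m)$. The Brauer class of $\mathcal B$ is killed by $2$ and by the odd number $N$, so it is trivial. Let $V_0$ be a simple $\mathcal B$-module. Then $V=K\otimes_\Q V_0$ has dimension $[\Q(\mu_m):\Q]\cdot N$ over $K$, and $\cA^\times\rtimes\langle\theta\rangle$ acts on it, with $\theta$ acting through the factor $K$.

Let $\Omega\subseteq\cA^\times$ be generated by $K^\times$, $\mu_m$ and the $x_i,y_i$. As before, there is a surjection $\iota_\Omega\colon\Omega\to I(S')$, and its kernel is $\mu=\{\pm1\}\times\mu_m$. It carries $\theta$ to conjugation of ideals, so it extends to a surjection
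$$\Omega\rtimes\langle\theta\rangle\to I(S')\rtimes\Gal(K/\Q)$$
with central kernel $\mu$. For $\sigma\in G_{\Q(j)}$, the map \eqref{eq-iota} sends $(\sigma,\mathrm{id})$ to $(\OK,\sigma|_K)$. Hence it maps $\Gamma_{F_0}$ onto the same group $I(S')\rtimes\Gal(K/\Q)$. Form the fiber product of these two surjections and divide by the diagonal $K^\times$, as in \eqref{eq-extension}. The result is a central extension of $G_{F_0}$ by $\mu$.

This extension splits over $\Q(j)$: send $\sigma$ to $((\sigma,\mathrm{id}),1)$ if $\sigma$ fixes $K$, and to $((\sigma,\mathrm{id}),\theta)$ otherwise. It also splits over $F_0K$, by the proof of Lemma \ref{lem-split}, since $8\nmid|\mu|$. These two fields have coprime degrees $N^2$ and $2$ over $F_0$, so the class of the extension in $H^2(F_0,\mu)$ is zero. We obtain a continuous homomorphism $\Gamma_{F_0}\to\Omega\rtimes\langle\theta\rangle$ that is the identity on $K^\times$. It makes $V$ a $\Gamma_{F_0}$-space, and Proposition \ref{prop-dictionary} applies.
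\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm-odd}
Let $F$ be a number field and let $K$ be an imaginary quadratic field. Let $S=\Gal(FH/FK)$ and $n=|S|$.
\begin{enumerate}
\item If no curve with CM by $\OK$ has a $j$-invariant of odd degree over $F$, then every element of $\cD(F,K)$ is even.
\item Otherwise, $\cD(F,K)$ is the additive semigroup generated by the integers $d_m=\delta_F(m)\,n/N_m(S)$, for $m\mid n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Lemma \ref{lem-parity}. For (2), choose $E$ so that $j=j(E)$ has odd degree over $F$. This degree is $n$, so $S=S_{\mathrm{odd}}$. Every $\Gamma_F$-space is a sum of simple ones, so Propositions \ref{prop-dictionary} and \ref{prop-oddpart} show that every $g\in\cD(F,K)$ is a sum of integers $d_m$.

Conversely, let $m\mid n$. By Lemma \ref{lem-N}, there is a subgroup $S'\subseteq S$ as in Section \ref{sec-construction}, with $C=1$ and $N=N_m(S)$. If $K\subseteq F$, then $[FH^{S'}:F]=n/N^2$, and $d_m\in\cD(F,K)$ by Proposition \ref{prop-linear} and \eqref{eq-weil}. If $K\not\subseteq F$, then $\Gal(FH/F)$ has order $2n$ while $j$ has $n$ conjugates, so $\Gal(FH/F)=S\rtimes\langle c\rangle$. Hence $[FF_0:F]=n/N^2$, and $d_m\in\cD(F,K)$ by Proposition \ref{prop-semilinear} and \eqref{eq-weil}.
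\end{proof}

\begin{corollary}\label{cor-simple}
Let $A/F$ be geometrically isogenous to $E^g$, with $g$ odd. Then some curve with CM by $\OK$ is defined over an extension of $F$ of degree $n$, and $n\leq g$. If $A$ is simple over $F$, then $n$ divides $g$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem-parity}, some $j$-invariant has degree $n$ over $F$, and $n$ is odd. We claim that $\delta_F(m)$ is even for every divisor $m>1$ of $n$. Otherwise $m$ is a power of a prime $p$ and $K=\Q(\sqrt{-p})$, which is impossible because this field has class number less than $p$. Thus $d_1=n$ is the only odd number among the $d_m$, and $n\leq g$ by Theorem \ref{thm-odd}. If $A$ is simple, then some $d_m$ divides $g$ by Propositions \ref{prop-dictionary} and \ref{prop-oddpart}, and necessarily $m=1$.
\end{proof}

\section{The general case}\label{sec-general}

When $n$ is even there is a new phenomenon: a ramified prime of $K$ has a radical generator $\sqrt p$, which lies in a cyclotomic field. For $m\geq 1$, let $R_m\subseteq\Cl(K)$ be generated by the classes of the ramified primes dividing $2m$, and put
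$$\overline S_m=S/(S\cap R_m),\qquad e_m=[K(\mu_m):K]\cdot\frac{|\overline S_m|}{N_m(\overline S_m)}.$$
Let $\Sigma$ be the additive semigroup generated by the integers $e_m$, for $m\mid n$.

\begin{lemma}\label{lem-radical2}
Let $\lambda\in K(\mu_{2^\infty m})$ be a radical generator of $\fa$, and suppose that $\lambda^r\in K$ for some power $r$ of $2$. Then the class of $\fa$ lies in $R_m$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-radical}, the class of $\fa$ is killed by $2$. After multiplying $\lambda$ by an element of $K^\times$, we may assume that $\fa$ is a product of distinct ramified primes. Let $q$ be its norm. Then $\lambda^{2r}=\pm q^r$, so $\lambda/\sqrt q$ is a root of unity of $2$-power order, and $\sqrt q\in K(\mu_{2^\infty m})$. Hence $\sqrt q$ or $\sqrt{q\Delta_K}$ lies in $\Q(\mu_{2^\infty m})$. In the first case, $\fa$ is supported on ramified primes dividing $2m$. In the second case, the same is true of $\fa\cdot(\sqrt{\Delta_K})^{-1}$.
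\end{proof}

\begin{proposition}\label{prop-evenpart}
Let $F\supseteq K$ be a number field and let $V$ be a simple $\Gamma_F$-space. Then $\dim_KV$ is divisible by $e_m$ for some $m\mid n$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-oddpart}, there is an odd $m'\mid n$ such that $V$ is a representation of $\Gamma_F$ over $L=K(\mu_{m'})$, and $\dim_LV$ is divisible by the odd number $|S_{\mathrm{odd}}|/N_{m'}(S_{\mathrm{odd}})$.

Let $F_2$ be the fixed field of a Sylow pro-$2$ subgroup of $G_F$, so that $S_{F_2}=S_2$. Put $C=S\cap R_{m'}$, which is contained in $S_2$, and put $M=L(\mu_{2^\infty})$. Let $W$ be an irreducible constituent of $V\otimes_L\Qbar$ as a representation of $\Gamma_{F_2}$. It is also a constituent of $V\otimes_K\Qbar$. By Lemmas \ref{lem-eigen} and \ref{lem-radical2}, we may apply Lemma \ref{lem-key} to $F_2$, $C$ and $M$. The order of $\beta_W$ is a power $2^a$ dividing $|S_2|$, and the field $Z=L(\tr W)$ contains $\mu_{2^a}$. The $G_L$-orbit of $W$ contributes to $\dim_LV$ a multiple of
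$$[Z:L]\cdot\dim W=[Z\cap M:L]\cdot[ZM:M]\cdot\dim W,$$
and hence a multiple of
$$[L(\mu_{2^a}):L]\cdot\frac{|S_2/C|}{N_{2^a}(S_2/C)}.$$
This last number is a power of $2$. Choose $W$ so that it is as small as possible. It then divides the contribution of every orbit, and so it divides $\dim_LV$. Let $m=2^am'$, and note that $R_m=R_{m'}$. The product of the two coprime divisors of $\dim_LV$ that we have found is $e_m/[L:K]$.
\end{proof}

\begin{lemma}\label{lem-evensymbol}
The index $s$ in Section \ref{sec-construction} divides $4$. If $\Delta_K$ is odd, then $s$ divides $2$. If in addition $C=1$, then the ideals and their generators can be chosen so that $s=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-oddsymbol}, it suffices to consider a factor $\cA_i$ with $b=b_i$ a power of $2$, at a place $v\mid 2$. Let $k\subseteq L_v$ be the completion of the field generated over $K$ by the numbers $\sqrt{q^*}\in U$. It contains $\lambda_i$ and $\lambda_i'$, and it is unramified over the completion of $K$. Thus the ramification index of $k/\Q_2$ is at most $2$, and it is $1$ if $\Delta_K$ is odd.

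The symbol $(\lambda_i,\lambda_i')_v$ is given by the restriction to $L_v$ of the cup product $\lambda_i\cup\lambda_i'\in H^2(k,\mu_b^{\otimes 2})$. This group is dual to $H^0(k,\Hom(\mu_b,\Z/b\Z))$, so its order is $|\mu_b\cap k|$. That order divides $4$, and it divides $2$ if $\Delta_K$ is odd. This proves the first two claims.

Let $\Delta_K$ be odd and $C=1$. If $b\geq 4$, then restriction from $k$ to $k(\mu_b)\subseteq L_v$ is dual to the norm map on $\Hom(\mu_b,\Z/b\Z)$. Since $\Gal(k(\mu_b)/k)=(\Z/b\Z)^\times$, the norm map is multiplication by the sum of the units of $\Z/b\Z$, which is $0$. So the symbol is trivial. If $b=2$, choose $\fa_i$ and $\fa_i'$ to be products of distinct ramified primes, of norms $q$ and $q'$, and take $\lambda_i=q^*$ and $\lambda_i'=(q')^*$. Both numbers are congruent to $1$ modulo $4$, so their symbol is already trivial over $\Q_2$.
\end{proof}

\begin{theorem}\label{thm-general}
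Let $F$ be a number field and let $K$ be an imaginary quadratic field.
\begin{enumerate}
\item We have $\cD(F,K)\subseteq\Sigma$.
\item We have $\kappa\cdot[FK:F]\cdot\Sigma\subseteq\cD(F,K)$, where
$$\kappa=\begin{cases}1 & \text{if } \gcd(2n,\Delta_K)=1,\\ 2 & \text{if } \Delta_K \text{ is odd and } \gcd(n,\Delta_K)>1,\\ 16 & \text{if } \Delta_K \text{ is even.}\end{cases}$$
\end{enumerate}
In particular, $\cD(F,K)=\Sigma$ if $K\subseteq F$ and $\gcd(2n,\Delta_K)=1$.
\end{theorem}

\begin{proof}
We have $\cD(F,K)\subseteq\cD(FK,K)$, and the fields $F$ and $FK$ give the same group $S$. So (1) follows from Propositions \ref{prop-dictionary} and \ref{prop-evenpart}.

For (2), let $m\mid n$. Let $C$ be the intersection of $S$ with the group generated by the classes of the odd ramified primes dividing $m$. By Lemma \ref{lem-N}, we can choose $S'\subseteq S$ in Section \ref{sec-construction} with $N=N_m(S/C)$. Then $[FH^{S'}:F]=[FK:F]\cdot|S/C|/N^2$. By Proposition \ref{prop-linear} and \eqref{eq-weil}, the set $\cD(F,K)$ contains
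$$t\cdot s\cdot[FK:F]\cdot e_m',\qquad\text{where }\ e_m'=[K(\mu_m):K]\cdot\frac{|S/C|}{N_m(S/C)}.$$
We distinguish two cases.
\begin{itemize}
\item If $\Delta_K$ is odd, then $C=S\cap R_m$, so $e_m'=e_m$. Also $t=1$, and $s\mid 2$ by Lemma \ref{lem-evensymbol}. If moreover $\gcd(n,\Delta_K)=1$, then $C=1$ and we may take $s=1$.
\item If $\Delta_K$ is even, then $ts\mid 8$. The group $C$ has index at most $2$ in $S\cap R_m$, and $N_m(\overline S_m)$ divides $N_m(S/C)$, so $e_m'$ divides $2e_m$.
\end{itemize}
In each case $\kappa[FK:F]e_m$ is a multiple of an element of $\cD(F,K)$, and hence belongs to it.
\end{proof}

\begin{remark}\label{rem-even}
Some loss in Theorem \ref{thm-general}(2) is unavoidable. If $F=\Q$ and $\Cl(K)\cong(\Z/2\Z)^2$, then $2\in\Sigma$. By \cite[Theorem 1.2]{fg20}, however, $2$ belongs to $\cD(\Q,K)$ for some of these fields and not for others. So, for even $g$, the answer is not determined by the structure of the class group. We leave open the exact determination of the even elements of $\cD(F,K)$ outside the cases covered by Theorems \ref{thm-odd} and \ref{thm-general}.
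\end{remark}

\section{Tables}\label{sec-tables}

Let $F=\Q$, and let $h$ be the class number of $K$. By Corollary \ref{cor-simple} and its proof, an odd number $g$ can belong to $\cD(\Q,K)$ only if $h$ is odd and $h\leq g$. If $\Cl(K)$ is cyclic of odd order, then $\cD(\Q,K)$ consists of the multiples of $h$. Table \ref{tab-odd} evaluates Theorem \ref{thm-odd} for every non-cyclic abelian group of odd order less than $100$, whether or not it occurs as a class group. Together with Watkins' determination of the fields with $h\leq 100$ in \cite{watkins}, it gives all the algebras $M_g(K)$ that occur over $\Q$ in each odd dimension $g<100$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\caption{Dimensions over $\Q$ for non-cyclic class groups of odd order}\label{tab-odd}
\begin{tabular}{|c|l|c|l|}
\hline
$h$ & invariant factors of $\Cl(K)$ & generators of $\cD(\Q,K)$ & odd $g<100$\\
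\hline
$9$ & $(3,3)$ & $6,\ 9$ & $9,15,21,\ldots,99$\\ \hline
$25$ & $(5,5)$ & $20,\ 25$ & $25,45,65,75,85,95$\\ \hline
$27$ & $(9,3)$, $(3,3,3)$ & $18,\ 27$ & $27,45,63,81,99$\\ \hline
$45$ & $(15,3)$ & $30,\ 45$ & $45,75$\\ \hline
$49$ & $(7,7)$ & $42,\ 49$ & $49,91$\\ \hline
$63$ & $(21,3)$ & $42,\ 63$ & $63$\\ \hline
$75$ & $(15,5)$ & $60,\ 75$ & $75$\\ \hline
$81$ & $(27,3)$, $(9,9)$, $(9,3,3)$ & $54,\ 81$ & $81$\\ \hline
$81$ & $(3,3,3,3)$ & $18,\ 81$ & $81,99$\\ \hline
$99$ & $(33,3)$ & $66,\ 99$ & $99$\\ \hline
\end{tabular}
\end{table}

\end{document}
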